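\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\newcommand{\Or}{\mathrm{Or}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\Fin}{\mathcal{FIN}}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IK}{\mathbb{K}^{-\infty}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
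\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Splitting by a change of coefficients]
{Splitting the relative assembly map\\ by a change of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bartels' theorem that the $K$--theoretic assembly
map from the family of finite subgroups to the family of virtually cyclic
subgroups is split injective. The retraction comes from a resolution of the
coefficients by product categories.
\end{abstract}

\subjclass[2020]{19D50, 19A31, 19B28}
\keywords{$K$--theory, group rings, assembly map}
\maketitle


\section{Introduction}

Assembly maps approximate the $K$--theory of a group ring $R\Gamma$ by the
$K$--theory of group rings of subgroups of $\Gamma$. A family $\cF$ of
subgroups determines, following Davis and L\"uck \cite{DL}, a homomorphism
\[
H^\Gamma_*(E\Gamma(\cF);\bK_R)\to K_*(R\Gamma),
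\]
where $\bK_R$ is nonconnective $K$--theory; see Sections~\ref{sec:homology}
and~\ref{sec:products} for the notation. Farrell and Jones \cite{FJ}
conjectured, for $R=\IZ$, that it is bijective for the family $\VC$ of
virtually cyclic subgroups. They also predicted that passing from the family
$\Fin$ of finite subgroups to $\VC$ gives a split injection
\begin{equation}\label{relative}
H^\Gamma_*(E\Gamma(\Fin);\bK_R)\to H^\Gamma_*(E\Gamma(\VC);\bK_R).
\end{equation}
The second prediction was confirmed by Bartels \cite[Theorem 1.3]{Bar}, and
L\"uck and Steimle \cite{LS} extended his result to additive categories as
coefficients. This note contains a short proof of both statements.

\begin{theorem}\label{main}
For every group $\Gamma$ and every ring $R$ the map \eqref{relative} has a
left inverse. The same holds if $R$ is replaced by a small additive category
$\cA$ with a $\Gamma$--action, and the left inverse is natural in $\cA$.
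\end{theorem}

We know of three earlier proofs. The one in \cite{Bar} models equivariant
homology by continuously controlled algebra and compares fixed points with
homotopy fixed points, as in \cite{CP} and \cite{Ros}. It depends on
Carlsson's theorem that $K$--theory commutes with infinite products
\cite{Car}. The one in \cite{LS} starts from the twisted Bass--Heller--Swan
decomposition, and also identifies the complementary summand. Bunke, Engel,
Kasprowski and Winges \cite{BEKW} obtain the splitting, for larger families
as well, from coarse homology theories with transfers and finite
decomposition complexity. None of these tools is needed here. We use only
that $K$--theory is additive, commutes with direct sums of categories, and
takes Karoubi filtrations to fibrations.

The idea is to change the coefficients. Let $S$ be the $\Gamma$--set of
nonempty finite subsets of $\Gamma$, and resolve $\cA$ by the product
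categories
\[
\cA\to\cA^{S}\rightrightarrows\cA^{S\times S}\ \cdots.
\]
Every finite subgroup has a fixed point in $S$. This contracts the
resolution, so that nothing is lost on finite subgroups. On the other hand
$S$ has finite stabilizers, and an Eilenberg swindle then shows that the
terms of the resolution have no Nil--terms over virtually cyclic subgroups.
These two observations give the retraction.

This strategy is an algebraic version of Higson's trick for the Baum--Connes
map \cite{Hig}, with the simplicial set $S^{\bullet+1}$ in the role of his
space of probability measures. It can also be read as a form of the descent
argument of \cite{CP}. Products over the group appear as coefficients for the
Baum--Connes map in \cite{STY}. The swindle towards the ends of a line goes
back to Pedersen and Weibel \cite{PW} and is used in \cite{Bar} too, and
Proposition~\ref{criterion} is a variant of \cite[2.4]{Bar}.

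We never have to compute the $K$--theory of a product. For this reason the
argument applies to $L^{-\infty}$--theory without the assumption on lower
$K$--groups made in \cite{Bar}, see Remark~\ref{L}.


\section{Equivariant homology theories}\label{sec:homology}

Let $G$ be a group. An \emph{$\Or G$--spectrum} $\bE$ is a functor from the
category of $G$--orbits to spectra. It assigns to each $G$--CW--complex $X$ a
spectrum $\IH^G(X;\bE)$, with $\IH^G(G/H;\bE)=\bE(G/H)$. The homotopy groups
$H^G_*(X;\bE)$ form a $G$--homology theory satisfying the disjoint union
axiom \cite[Section 4]{DL}. An orbitwise homotopy fibration of
$\Or G$--spectra yields a long exact sequence of homology groups. We use
induction over cells in the following form: a transformation of
$G$--homology theories that is bijective on $G/H$ for all $H$ in a family
$\cF$ is bijective on all $G$--CW--complexes with isotropy in $\cF$. We write
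$EG(\cF)$ for a $G$--CW--complex whose $H$--fixed set is contractible for
$H\in\cF$ and empty for all other $H$.

An infinite virtually cyclic group $V$ maps with finite kernel onto the
infinite cyclic or the infinite dihedral group, see for example
\cite[Section 1]{LS}. We realize these groups as the groups of maps
$x\mapsto x+2n$ and $x\mapsto\pm x+2n$ of the real line, $n\in\IZ$. Then
$\IR$, with vertex set $\IZ$, is a finite $V$--CW--complex and a model for
$EV(\Fin)$. Every finite subgroup of $V$ fixes a vertex.

Call an $\Or\Gamma$--spectrum $\bE$ \emph{Nil--free} if
\[
H^\Gamma_*(\Gamma\times_V\IR;\bE)\to H^\Gamma_*(\Gamma/V;\bE)
\]
is bijective for every infinite virtually cyclic subgroup $V$ of $\Gamma$.
The splitting will come from the following criterion.

\begin{proposition}\label{criterion}
Let $\bE\to\bD$ be a map of $\Or\Gamma$--spectra that is a weak equivalence
at $\Gamma/F$ for all finite $F$. If $\bD$ is Nil--free, then
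\[
H^\Gamma_*(E\Gamma(\Fin);\bE)\to H^\Gamma_*(E\Gamma(\VC);\bE)
\]
is split injective.
\end{proposition}

\begin{proof}
In the commutative square
\[
\begin{CD}
H^\Gamma_*(E\Gamma(\Fin);\bE) @>>> H^\Gamma_*(E\Gamma(\VC);\bE)\\
@V{\alpha}VV @VV{\gamma}V\\
H^\Gamma_*(E\Gamma(\Fin);\bD) @>{\beta}>> H^\Gamma_*(E\Gamma(\VC);\bD)
\end{CD}
\]
the map $\alpha$ is bijective by induction over cells. To treat $\beta$,
consider the transformation
\[
H^\Gamma_*(X\times E\Gamma(\Fin);\bD)\to H^\Gamma_*(X;\bD).
\]
It is bijective for $X=\Gamma/V$ with $V\in\VC$. Indeed,
$\Gamma/V\times E\Gamma(\Fin)\simeq\Gamma\times_V EV(\Fin)$, and for
$EV(\Fin)$ we can take a point if $V$ is finite and $\IR$ otherwise. Hence it
is bijective for $X=E\Gamma(\VC)$. In this case it is $\beta$, because
$E\Gamma(\VC)\times E\Gamma(\Fin)$ is a model for $E\Gamma(\Fin)$. Thus
$\alpha^{-1}\beta^{-1}\gamma$ is a left inverse of the top map.
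\end{proof}


\section{Homotopy limits}

We will obtain $\bD$ from a cosimplicial resolution of $\bE$. Homotopy limits
of $\Or\Gamma$--spectra are taken orbitwise, after functorial replacement by
$\Omega$--spectra. A coaugmented cosimplicial spectrum
$\mathbb{E}\to\mathbb{E}^\bullet$ is called \emph{split} if it admits extra
codegeneracies. It is a standard fact that
$\mathbb{E}\to\holim_\Delta\mathbb{E}^\bullet$ is then a weak equivalence
(this is dual to \cite[6.1.3.16]{Lur}).

\begin{proposition}\label{resolution}
Let $\bE\to\bE^\bullet$ be a coaugmented cosimplicial $\Or\Gamma$--spectrum
with the following properties.
\begin{enumerate}
\item[(1)] For finite $F$, the diagram
$\bE(\Gamma/F)\to\bE^\bullet(\Gamma/F)$ is weakly equivalent to a split one.
\item[(2)] Each $\bE^n$, $n\ge0$, is Nil--free.
\end{enumerate}
Then $H^\Gamma_*(E\Gamma(\Fin);\bE)\to H^\Gamma_*(E\Gamma(\VC);\bE)$ is split
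injective.
\end{proposition}

\begin{proof}
Put $\bD=\holim_\Delta\bE^\bullet$. By (1) the map $\bE\to\bD$ is a weak
equivalence at $\Gamma/F$ for finite $F$. The canonical map
\[
\IH^\Gamma(X;\bD)\to\holim_\Delta\IH^\Gamma(X;\bE^\bullet)
\]
is a weak equivalence if $X$ is an orbit. Both sides take homotopy pushouts
in $X$ to homotopy pushouts, since for spectra these coincide with homotopy
pullbacks. So the map is a weak equivalence for every finite
$\Gamma$--CW--complex, in particular for $\Gamma\times_V\IR$ and $\Gamma/V$.
Now (2) implies that $\bD$ is Nil--free, and \ref{criterion} applies.
\end{proof}


\section{Product categories}\label{sec:products}

All additive categories are small. We need three standard properties of the
nonconnective $K$--theory functor $\IK$ of \cite{PW} and of its homotopy
groups $K_*$, see \cite[1.27, 1.28]{CP} and \cite[Section 2]{BFJR}.
\begin{enumerate}
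\item[(K1)] Isomorphic additive functors induce the same map on $K_*$, and
$(f\oplus f')_*=f_*+f'_*$.
\item[(K2)] $K_*$ commutes with finite products and directed unions, and
hence with direct sums of categories.
\item[(K3)] If $\cU\subset\cB$ is a Karoubi filtration, then
$\IK\cU\to\IK\cB\to\IK(\cB/\cU)$ is a homotopy fibration.
\end{enumerate}
In (K2), $\cB$ is the \emph{direct sum} of full additive subcategories
$\cB_u$ if all morphisms between different $\cB_u$ vanish and every object is
a finite sum of objects from the $\cB_u$. In (K3), a full additive
subcategory $\cU$ is a \emph{Karoubi filtration} if each $B\in\cB$ has a
directed family of decompositions $B=U_i\oplus B_i$ with $U_i\in\cU$,
compatible with sums, such that every morphism between $B$ and an object of
$\cU$, in either direction, factors through one of the summands $U_i$. The
quotient is formed by dividing out the morphisms that factor through $\cU$.

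We recall the homology theory associated to an additive category $\cA$ with a
left $G$--action \cite[Sections 2, 3]{BR}. For a $G$--orbit $T$ let
$\cA*_GT$ be the category whose objects are pairs $(A,x)$ with $A\in\cA$ and
$x\in T$. A morphism $(A,x)\to(B,y)$ is a finite formal sum
$\sum\varphi_g\cdot g$, indexed by $g\in G$ with $gx=y$, where
$\varphi_g\colon gA\to B$. Composition is given by
\[
(\psi\cdot h)\circ(\varphi\cdot g)=(\psi\circ h(\varphi))\cdot hg .
\]
Note that $\id\cdot g\colon(A,x)\to(gA,gx)$ is an isomorphism. In particular
$\cA*_GT$ is additive. It is functorial in $T$ and in $\cA$, and we put
\[
\bK_\cA(T)=\IK(\cA*_GT),\qquad H^G_*(X;\cA)=H^G_*(X;\bK_\cA).
\]
For finitely generated free $R$--modules with the trivial action this
recovers $\bK_R$ up to weak equivalence. We abbreviate $\cA[G]=\cA*_G\pt$.
If $H\subset G$ is a subgroup and $T$ is an $H$--orbit, then the inclusion
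$\cA*_HT\to\cA*_G(G\times_HT)$ is an equivalence, natural in $\cA$ and $T$.
This gives natural isomorphisms
\begin{equation}\label{induction}
H^H_*(X;\cA)\cong H^G_*(G\times_HX;\cA).
\end{equation}

The first lemma is a form of Shapiro's lemma, compare \cite[Section 4]{BR}.

\begin{lemma}\label{shapiro}
Let $U$ be a $G$--set and suppose that $\cA=\bigoplus_{u\in U}\cA_u$ with
$g\cA_u=\cA_{gu}$. For $G$--CW--complexes $X$ there is a natural isomorphism
\[
\bigoplus_{u}H^{G_u}_*(X;\cA_u)\to H^G_*(X;\cA),
\]
where $u$ runs through representatives for the orbits of $U$.
\end{lemma}

\begin{proof}
The map is given by the inclusions $\cA_u\subset\cA$, by \eqref{induction}
and by the projections $G\times_{G_u}X\to X$. By induction over cells we may
assume that $X$ is an orbit. Then the source is the sum of the groups
$K_*(\cA_u[G_u\cap G_x])$, where $(u,x)$ runs through representatives for the
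orbits of $U\times X$. For $A\in\cA_u$ and $B\in\cA_v$, a morphism
$\varphi\cdot g\colon(A,x)\to(B,y)$ vanishes unless $g(u,x)=(v,y)$. Moreover
$(A,x)\cong(gA,gx)$ for all $g$. Therefore $\cA_u[G_u\cap G_x]$ is the full
subcategory of $\cA*_GX$ on the objects $(A,x)$ with $A\in\cA_u$, and
$\cA*_GX$ is the direct sum of these subcategories. Apply (K2).
\end{proof}

For a $G$--set $S$ let $\cA^S=\prod_{s\in S}\cA$, with the action
$(gA)_s=g(A_{g^{-1}s})$. This is a contravariant functor of $S$. The
\emph{support} of an object or morphism of $\cA^S$ is the set of those $s$ at
which it is not zero. An \emph{ideal} is a nonempty $G$--invariant collection
$\cI$ of subsets of $S$ that is closed under subsets and finite unions. Let
$\cA^S_\cI$ be the full subcategory of objects whose support belongs to
$\cI$. For ideals $\cI\subset\cJ$, the quotient $\cA^S_\cJ/\cA^S_\cI$ is
obtained from $\cA^S_\cJ$ by dividing out the morphisms whose support belongs
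to $\cI$.

\begin{lemma}\label{excision}
There is a long exact sequence, natural in $X$,
\[
\cdots\to H^G_n(X;\cA^S_\cI)\to H^G_n(X;\cA^S_\cJ)\to
H^G_n(X;\cA^S_\cJ/\cA^S_\cI)\to\cdots.
\]
\end{lemma}

\begin{proof}
Let $T$ be an orbit. An object $(A,x)$ of $\cA^S_\cJ*_GT$ has the
decompositions $(A|_Y,x)\oplus(A|_{S\setminus Y},x)$ for $Y\in\cI$. Consider
a morphism $\sum\varphi_g\cdot g$ between $(A,x)$ and an object whose support
$Y_0$ belongs to $\cI$. It factors through $(A|_Y,x)$, where $Y\in\cI$ is the
union of the finitely many sets $g^{\pm1}Y_0$ with $\varphi_g\ne0$. So
$\cA^S_\cI*_GT\subset\cA^S_\cJ*_GT$ is a Karoubi filtration. A morphism
$\sum\varphi_g\cdot g$ factors through the subcategory exactly if the
supports of all $\varphi_g$ belong to $\cI$. Hence the quotient is
$(\cA^S_\cJ/\cA^S_\cI)*_GT$, and (K3) gives an orbitwise homotopy fibration.
\end{proof}

The next result is the heart of the proof.

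\begin{proposition}\label{nilfree}
Let $V$ be an infinite virtually cyclic group acting on $\cA$, and let $S$ be
a $V$--set with finite stabilizers. Then
\[
H^V_*(\IR;\cA^S)\to H^V_*(\pt;\cA^S)
\]
is bijective.
\end{proposition}

Since every finite subgroup fixes a vertex of $\IR$, there is a $V$--map
$h\colon S\to\IZ$. Put $\cP=\cA^S$. Let $\cP_+$, $\cP_-$ and $\cP_0$ be the
full subcategories of objects on whose support $h$ is bounded below, bounded
above and bounded, respectively. Let $W\subset V$ be the subgroup of elements
that act on $\IR$ by translations. Then $\cP_0$ is invariant under $V$, the
categories $\cP_\pm$ are invariant under $W$, and the elements of
$V\setminus W$ interchange $\cP_+$ and $\cP_-$.

\begin{lemma}\label{swindle}
The groups $H^W_*(\pt;\cP_\pm)$ and $H^W_*(\IR;\cP_\pm)$ vanish.
\end{lemma}

\begin{proof}
We treat $\cP_+$; for $\cP_-$ replace $t$ by $t^{-1}$ below. The group $W$ is
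generated by the finite kernel $F$ of the action on $\IR$ and an element $t$
acting as $x\mapsto x+2$. Some power $z=t^m$ with $m\ge1$ centralizes $F$,
and is therefore central in $W$.

Let $T$ be a $W$--orbit. Define an endofunctor $Z$ of $\cP_+*_WT$ by
$Z(A,x)=(zA,x)$ and $Z(\varphi\cdot g)=z(\varphi)\cdot g$. For $A\in\cP_+$
the sum $\bigoplus_{n\ge0}z^nA$ has only finitely many nonzero terms at each
$s\in S$ and lies in $\cP_+$, because $z$ increases $h$ by $2m$. So there is
an endofunctor $\Sigma$ with
\[
\Sigma(A,x)=\Big(\bigoplus_{n\ge0}z^nA,\,x\Big),\qquad
\Sigma(\varphi\cdot g)=\Big(\bigoplus_{n\ge0}z^n(\varphi)\Big)\cdot g,
\]
where we use the canonical isomorphism
$g(\bigoplus z^nA)\cong\bigoplus z^ngA$. We have
$\Sigma\cong\id\oplus Z\Sigma\cong\id\oplus\Sigma Z$. By (K1), the
endomorphism $1-Z_*$ of $K_*(\cP_+*_WT)$ is invertible with inverse
$\Sigma_*$.

Let $\zeta$ be the automorphism of $K_*(\cP_+*_WT)$ induced by the $W$--map
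$z\colon T\to T$. The natural isomorphism
$\id\cdot z\colon(A,x)\to(zA,zx)$ shows that $\zeta Z_*=1$. Thus
$1-\zeta=-\zeta(1-Z_*)$ is invertible.

For $T=\pt$ we have $\zeta=1$, and so $H^W_*(\pt;\cP_+)=0$. Now take $T=W/F$.
The $W$--space $\IR$ is the mapping torus of the self-map $wF\mapsto wtF$ of
$T$. If $\tau$ denotes the induced map on $K$--groups, we obtain an exact
sequence
\[
\cdots\to K_n(\cP_+*_WT)\xrightarrow{1-\tau}K_n(\cP_+*_WT)\to
H^W_n(\IR;\cP_+)\to\cdots.
\]
Since $\tau^m=\zeta$, the invertible map $1-\zeta$ is the product of the
commuting maps $1-\tau$ and $1+\tau+\dots+\tau^{m-1}$. Hence $1-\tau$ is
invertible and $H^W_*(\IR;\cP_+)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nilfree}]
For a subgroup $G$ of $V$, call an additive $G$--category $\cB$
\emph{$G$--good} if $H^G_*(\IR;\cB)\to H^G_*(\pt;\cB)$ is bijective. This
always holds if $G$ is finite, since $\IR$ is then $G$--contractible.

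The category $\cP_0$ is the direct sum, over $u\in\IZ$, of the subcategories
of objects supported in $h^{-1}(u)$. The stabilizers of the vertices $u$ are
finite, so $\cP_0$ is $V$--good and $W$--good by \ref{shapiro}. The
categories $\cP_\pm$ are $W$--good by \ref{swindle}. By \ref{excision} and
the five lemma, the quotients $\cP_\pm/\cP_0$ are $W$--good.

Each object of $\cP$ is the sum of its restrictions to $\{h\ge0\}$ and
$\{h<0\}$, and $h$ is bounded on the support of every morphism between
$\cP_+$ and $\cP_-$. Therefore
\[
\cP/\cP_0=\cP_+/\cP_0\ \oplus\ \cP_-/\cP_0 .
\]
The group $V$ permutes the two summands, each with stabilizer $W$. So
$\cP/\cP_0$ is $V$--good by \ref{shapiro}. Using \ref{excision} and the five
lemma once more, we conclude that $\cP$ is $V$--good.
\end{proof}


\section{The coefficient spectra}

We can now prove the theorem from the introduction. Fix a group $\Gamma$ and
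an additive category $\cA$ with a $\Gamma$--action.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the set of nonempty finite subsets of $\Gamma$, on which $\Gamma$
acts by left translation. The powers $S^{n+1}$, with projections as faces and
diagonals as degeneracies, form an augmented simplicial $\Gamma$--set
$S^{\bullet+1}\to\pt$. Thus
\[
\bE=\bK_\cA,\qquad \bE^n=\bK_{\cA^{S^{n+1}}}
\]
define a coaugmented cosimplicial $\Or\Gamma$--spectrum. We check the two
conditions of \ref{resolution}.

(1) Let $F$ be a finite subgroup. The diagram
$\bE(\Gamma/F)\to\bE^\bullet(\Gamma/F)$ is weakly equivalent to the image of
$S^{\bullet+1}\to\pt$ under the contravariant functor
$Y\mapsto\IK(\cA^Y[F])$, which is defined on all $F$--sets $Y$. The subset
$F$ of $\Gamma$ is an $F$--fixed point of $S$. So the maps
$(s_0,\dots,s_n)\mapsto(F,s_0,\dots,s_n)$, $n\ge-1$, are $F$--equivariant
extra degeneracies, and the image is split.

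(2) The stabilizers of $S$, and hence those of $S^{n+1}$, are finite. By
\eqref{induction} and \ref{nilfree}, each $\bE^n$ is Nil--free.

Finally, the square in the proof of \ref{criterion} is functorial in $\cA$,
so the left inverse is natural.
\end{proof}

\begin{remark}\label{L}
Suppose that $\cA$ has an involution $\#$ commuting with the action, as in
\cite[Section 5]{BR}. It extends componentwise to $\cA^S$, where it preserves
supports, and it extends to $\cA*_GT$ by $(A,x)^\#=(A^\#,x)$ and
$(\varphi\cdot g)^\#=g^{-1}(\varphi^\#)\cdot g^{-1}$. All subcategories,
decompositions, functors and natural isomorphisms used above are compatible
with these involutions. For such data $\mathbb{L}^{-\infty}$ satisfies
(K1)--(K3), see \cite{Ran} and \cite[Section 4]{CP}, and no other property of
$\IK$ has entered the proof. Hence Theorem~\ref{main} holds for
$L^{-\infty}$--theory as well. In particular it holds for every ring with
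involution, with no condition on the groups $K_{-i}(RV)$.
\end{remark}


\begin{thebibliography}{BEKW20}

\bibitem[Bar03]{Bar}
A.~Bartels.
On the domain of the assembly map in algebraic $K$--theory.
\emph{Algebr. Geom. Topol.}, 3:1037--1050, 2003.

\bibitem[BFJR04]{BFJR}
A.~Bartels, F.~T. Farrell, L.~E. Jones, and H.~Reich.
On the isomorphism conjecture in algebraic $K$--theory.
\emph{Topology}, 43:157--213, 2004.

\bibitem[BR07]{BR}
A.~Bartels and H.~Reich.
Coefficients for the Farrell--Jones conjecture.
\emph{Adv. Math.}, 209:337--362, 2007.

\bibitem[BEKW20]{BEKW}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
Injectivity results for coarse homology theories.
\emph{Proc. Lond. Math. Soc.}, 121:1619--1684, 2020.

\bibitem[Car95]{Car}
G.~Carlsson.
On the algebraic $K$--theory of infinite product categories.
\emph{$K$--Theory}, 9:305--322, 1995.

\bibitem[CP95]{CP}
G.~Carlsson and E.~K. Pedersen.
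Controlled algebra and the Novikov conjectures for $K$-- and $L$--theory.
\emph{Topology}, 34:731--758, 1995.

\bibitem[DL98]{DL}
J.~F. Davis and W.~L\"uck.
Spaces over a category and assembly maps in isomorphism conjectures in
$K$-- and $L$--theory.
\emph{$K$--Theory}, 15:201--252, 1998.

\bibitem[FJ93]{FJ}
F.~T. Farrell and L.~E. Jones.
Isomorphism conjectures in algebraic $K$--theory.
\emph{J. Amer. Math. Soc.}, 6:249--297, 1993.

\bibitem[Hig00]{Hig}
N.~Higson.
Bivariant $K$--theory and the Novikov conjecture.
\emph{Geom. Funct. Anal.}, 10:563--581, 2000.

\bibitem[LS16]{LS}
W.~L\"uck and W.~Steimle.
Splitting the relative assembly map, Nil-terms and involutions.
\emph{Ann. $K$--Theory}, 1:339--377, 2016.

\bibitem[Lur09]{Lur}
J.~Lurie.
\emph{Higher topos theory}.
Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[PW85]{PW}
E.~K. Pedersen and C.~A. Weibel.
A nonconnective delooping of algebraic $K$--theory.
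In \emph{Algebraic and geometric topology}, Lecture Notes in Math. 1126,
pages 166--181. Springer, 1985.

\bibitem[Ran92]{Ran}
A.~Ranicki.
\emph{Lower $K$-- and $L$--theory}.
London Math. Soc. Lecture Note Ser. 178, Cambridge University Press, 1992.

\bibitem[Ros04]{Ros}
D.~Rosenthal.
Splitting with continuous control in algebraic $K$--theory.
\emph{$K$--Theory}, 32:139--166, 2004.

\bibitem[STY02]{STY}
G.~Skandalis, J.-L. Tu, and G.~Yu.
The coarse Baum--Connes conjecture and groupoids.
\emph{Topology}, 41:807--834, 2002.

\end{thebibliography}

\end{document}
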